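# A short proof of the k/log k bound for chromatic roots of theta graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Hickman, Sokal and Wagner proved that the chromatic roots of every theta graph with $k$ paths satisfy $|z-1|\le(1+o(1))k/\log k$, and that this is asymptotically sharp. We prove the bound, with a smaller radius, by a short induction that never computes the chromatic polynomial and never refers to path lengths. Sharpness follows from one use of the intermediate value theorem. The induction extends to all graphs of corank $k$, which proves a conjecture of the same authors.

## 1. Known and new results

Write $P(G)=P(G,z)$ for the chromatic polynomial of a loopless graph $G$. A connected graph with $n$ vertices and $m$ edges has *corank* $m-n+1$, and corank is additive over components. A *$k$-ary generalized theta graph* consists of two vertices joined by $k$ internally disjoint paths of arbitrary lengths. It has corank $k-1$.

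Deleting repeated edges preserves $P$ and lowers the corank, so we work with simple graphs. Logarithms are natural.

### Previous work

Wagner [10] gave a bound sublinear in $k$ for the chromatic roots of theta graphs. The sharp result is the main theorem of Brown, Hickman, Sokal and Wagner.

**Theorem A** ([3, Theorem 1.3]). *The chromatic roots of every $k$-ary generalized theta graph satisfy $|z-1|\le(1+o(1))k/\log k$, uniformly in the path lengths.*

Their precise uniform radius is the solution $\mathcal R_k>1$ of

$$R-1=\Big(\frac R{R-1}\Big)^{k-1}.\tag{1}$$

They also showed that $K_{2,k}$ attains the bound asymptotically [3, Corollary 5.2]. I know of no other proof of either result.

The general bounds are linear in $k$ on theta graphs, so they do not imply Theorem A:

- Brown [2] proved $|z-1|\le c$ for graphs of corank $c\ge1$.
- Sokal [8] proved $|z|<7.97\Delta$ for maximum degree $\Delta$. Bencs and Regts [1] lowered the constant to $4.25$.
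- Royle and Sokal [7] proved $|z-1|<(\Lambda-1)/\log2$ for series-parallel graphs of maxmaxflow $\Lambda\ge2$.

### Results

Call a connected graph *thin* if at most two of its vertices have degree greater than 2. Theta graphs are thin.

**Theorem 1.** *Let $z$ be a chromatic root of a thin graph of corank at most $c$. If $r=|z-1|>1$, then*

$$r+1\le\Big(\frac r{r-1}\Big)^c.\tag{2}$$

*In particular, for $c\ge3$ every chromatic root satisfies*

$$|z-1|\le1+\frac c{\log c-\log\log c}.$$

Taking $c=k-1$ gives Theorem A. Since (2) has $r+1$ where (1) has $R-1$, the radius is strictly smaller than $\mathcal R_k$.

**Theorem 2.** *For every $k\ge2$, the theta graph $K_{2,k}$ has a chromatic root with $|z-1|\ge k/(\log k+\pi)$.*

**Theorem 3.** *The chromatic roots of every graph of corank at most $k$ satisfy $|z-1|\le(1+o(1))k/\log k$, uniformly over these graphs.*

Theorems 2 and 3 prove the last conjecture of [3] (Conjecture 6.4 in the arXiv version): the largest $|z-1|$ over chromatic roots of graphs of corank $k$ is $(1+o(1))k/\log k$.

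### What is simpler

The upper bound in [3] is elementary but has several stages. It derives a closed formula for $P$ and estimates a rational function for each path length. It then proves monotonicity in the length and the radius, and estimates an implicitly defined radius with the Lambert $W$ function. We use a single inequality, which the triangle inequality carries through the deletion of a vertex of degree 2.

The sharpness proof in [3] uses complex branches of $W$, Rouché's theorem, the implicit function theorem and a power series in two variables. Ours needs only a sign change of a real function.

Section 2 is the entire proof of Theorem A, and Section 3 proves sharpness. Section 4 is an extension that neither of them needs. We do not treat the auxiliary bounds in [3] for prescribed path lengths, or its computations for $k\le8$.

Vertex-deletion recurrences are standard, and reductions to smaller graphs have long been used to bound *real* chromatic roots [5, 9]. The new ingredient here is the normalization $F$ below, together with inequality (3).

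## 2. The upper bound

Fix $z\in\mathbb C$ with $r=|z-1|>1$, and put

$$x=z-1,\qquad \lambda=\frac{z-1}{z-2},\qquad q=\frac r{r-1}.$$

Then $|\lambda|\le q$ and $1/q+1/r=1$. For a connected graph $G$ with $n$ vertices and corank $c$, define

$$F(G)=\frac{\lambda^c\,P(G)}{z\,x^{n-1}}.$$

This normalization makes $F=1$ for trees and for the triangle.

**Claim.** *Every thin graph $G$ of corank $c$ satisfies*

$$|F(G)-1|\le\frac{q^c-1}{r},\qquad\text{and hence}\qquad |F(G)|\le q^c.\tag{3}$$

*Proof.* We use induction on $n$, the case $n=1$ being trivial. Deletions and edge contractions never increase the number of vertices of degree greater than 2, so the smaller graphs below are thin.

If $G$ has a bridge $e$, then $P(G)=xP(G/e)$ and $G/e$ has corank $c$. Thus $F(G)=F(G/e)$, and we are done.

Otherwise $n\ge3$ and all degrees are at least 2. Since $G$ is thin, some vertex $v$ has exactly two neighbours $a,b$. As $v$ lies on a cycle, $G-v$ is connected and has corank $c-1$. A colouring of $G-v$ extends to $v$ in $z-2$ ways, plus one more if $a$ and $b$ have the same colour. Therefore

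$$P(G)=(z-2)P(G-v)+P(H).$$

Here $H$ is obtained from $G-v$ by identifying $a$ with $b$ and deleting repeated edges. The term $P(H)$ is absent if $a$ and $b$ are adjacent.

The graph $H$ has $n-2$ vertices and at least two fewer edges than $G$, so its corank $c'$ is at most $c$. Normalizing gives

$$F(G)=F(G-v)+\frac{\lambda^{c-c'}F(H)}{x^2}.$$

By induction,

$$|F(G)-1|\le\frac{q^{c-1}-1}{r}+\frac{q^c}{r^2}=\frac{q^c-1}{r}.\qquad\square$$

*Proof of Theorem 1.* At a root, $F(G)=0$, so (3) gives $r+1\le q^c$. This is (2).

With $y=r-1$, it follows that $\log y\le c\log(1+1/y)\le c/y$. For $c\ge3$, either $y\le c/\log c$, or else

$$y\le \frac c{\log y}\le\frac c{\log c-\log\log c}.\qquad\square$$

**Remarks.**

1. One has $F(K_{2,c+1})=1+(\lambda^c-1)/x$. So the first inequality in (3) is an equality for $K_{2,c+1}$ when $z>2$ is real. This explains the choice of induction hypothesis.
2. The same proof gives Theorem 1 for all connected series-parallel graphs, meaning those with no $K_4$ minor. This class is closed under the reductions used, and its simple members have a vertex of degree at most 2, by Dirac [4].

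## 3. Sharpness

*Proof of Theorem 2.* The two endvertices of $K_{2,k}$ receive either equal or different colours, so

$$P(K_{2,k})=zx\,[\,x^{k-1}+(x-1)^k\,],\qquad x=z-1.$$

Hence every solution of $w^k=w-1$ gives a chromatic root with $x=1/(1-w)$.

We use the classical trigonometric approach to trinomials, which goes back to Gauss [6]. For $0<\gamma\le\pi/k$, let

$$A=\frac{\sin k\gamma}{\sin(k-1)\gamma},\qquad B=\frac{\sin\gamma}{\sin(k-1)\gamma}.$$

Comparing real and imaginary parts shows that

$$Ae^{i\gamma}-1=Be^{ik\gamma}.$$

Also $A\ge0$, and $0<B\le1$ because $\gamma\le(k-1)\gamma\le\pi-\gamma$.

As $\gamma\to0$ we have $A\to k/(k-1)>1$, while $A=0$ at $\gamma=\pi/k$. So $A^k=B$ for some $\gamma\in(0,\pi/k)$. For this $\gamma$, the number $w=Ae^{i\gamma}$ satisfies $w^k=w-1$.

The corresponding root has $r=|x|=1/B\ge1$, and $A=r^{-1/k}$. Therefore

$$\frac1r=|1-w|\le(1-A)+\gamma\le\frac{\log r+\pi}{k}.$$

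Thus $r(\log r+\pi)\ge k$, which forces $r\ge k/(\log k+\pi)$. $\square$

**Position of the root.** The finer statement in [3, Corollary 5.2] also follows. Put $L=\log k$ and $\varphi=k\gamma\in(0,\pi)$. Theorems 1 and 2 give $\log r=L-\log L+O(\log L/L)$. Since $w=\exp(-(\log r-i\varphi)/k)$,

$$re^{i(\pi-\varphi)}=x=\frac1{1-w}=\frac k{\log r-i\varphi}+O(1).$$

Comparing arguments gives $\varphi=\pi+O(1/L)$. So this root and its conjugate are

$$z=\frac{k}{L-\log L}\left[1\pm\frac{\pi i}{L}+O\!\left(\frac{\log L}{L^2}\right)\right].$$

## 4. Extension to all graphs

We keep the notation of Section 2, but now delete a vertex of minimum degree. A large minimum degree produces more error terms. It also forces the graph to have few vertices, which makes each error term small.

*Proof of Theorem 3.* Fix $\varepsilon>0$, put $\delta=\varepsilon/(2+2\varepsilon)$, and suppose that $r\ge(1+\varepsilon)k/\log k$. For all $k$ sufficiently large in terms of $\varepsilon$, we have $q^k\le e^{k/(r-1)}\le k^{1-\delta}$, and hence

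$$M:=\max\{8q^k,\ \sqrt{2k}\,q^{k/2}\}\le 8k^{1-\delta/2}\le\frac{r^2}{4k}.\tag{4}$$

Put $\eta=1/(2k)$. We show by induction on $n$ that every connected graph $G$ of corank $c\le k$ satisfies

$$|F(G)-1|\le(1+\eta)^c-1.\tag{5}$$

The right side is at most $e^{1/2}-1<1$, so (5) gives $0<|F(G)|<2$. This proves the theorem, because $P$ is multiplicative over components.

For $n\le2$ we have $F(G)=1$. If $G$ splits at a cut vertex into $G_1$ and $G_2$, then $P(G)=P(G_1)P(G_2)/z$ and the coranks add. Thus $F(G)=F(G_1)F(G_2)$, and (5) follows from

$$1+|\alpha\beta-1|\le(1+|\alpha-1|)(1+|\beta-1|).$$

We may therefore assume that $G$ is 2-connected. Let $v$ have minimum degree $d\ge2$, with neighbours $a_1,\dots,a_d$. Then $G-v$ is connected and has corank $c-d+1$.

**The recurrence.** For each nonadjacent pair $a_i,a_j$ with $i<j$, form $H_{ij}$ from $G-v$ as follows. Identify $a_i$ with $a_j$, join the merged vertex to $a_1,\dots,a_{i-1}$, and delete repeated edges. The colourings of $H_{ij}$ correspond to the colourings of $G-v$ in which $a_i$ is the first neighbour having the colour of $a_j$.

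A colouring of $G-v$ extends to $v$ in $z-d$ ways, plus one for each $a_j$ that repeats the colour of an earlier neighbour. Hence

$$P(G)=(z-d)P(G-v)+\sum P(H_{ij}).$$

Let $c_{ij}$ be the corank of $H_{ij}$, and put $\mu_j=\lambda^{j-1}(z-j)/x$. Normalizing gives

$$F(G)=\mu_dF(G-v)+\frac1{x^2}\sum\lambda^{c-c_{ij}}F(H_{ij}).\tag{6}$$

**The error terms.** Let $p=\min\{c,2n\}$, and note that $d-1\le p$. If $G$ has $m$ edges, then $H_{ij}$ has $n-2$ vertices and between $m-d-n$ and $m-2$ edges. Since also $c_{ij}\ge0$, we get $0\le c-c_{ij}\le p$.

Next, $\mu_2=1$ and $\mu_j-\mu_{j+1}=(j-1)\lambda^j/x^2$. Summing over $2\le j\le d-1$ gives

$$|\mu_d-1|\le\binom{d-1}2\frac{q^p}{r^2}.$$

By induction, $|F|<2$ for all the smaller graphs in (6). Therefore

$$|F(G)-F(G-v)|\le2\left[\binom{d-1}2+\binom d2\right]\frac{q^p}{r^2}=\frac{2(d-1)^2q^p}{r^2}.\tag{7}$$

**Conclusion.** We claim that $(d-1)q^p\le M$. For $d\le9$ this is immediate from $p\le k$. For $d\ge10$, use

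$$2k\ge2c\ge n(d-2).$$

This gives $p\le2n\le k/2$. Since $n\ge d+1$, it also gives $(d-1)^2\le(d+1)(d-2)\le2k$. The claim follows.

By (4) and (7), we now have $|F(G)-F(G-v)|\le(d-1)\eta$. Hence

$$|F(G)-1|\le(1+\eta)^{c-d+1}-1+(d-1)\eta\le(1+\eta)^c-1,$$

which is (5). $\square$
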